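\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A uniform bound for integral torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Ih and Rumely proved that an elliptic curve over a number field $k$
has only finitely many torsion points which are $S$-integral with respect
to a nontorsion point $\alpha \in E(k)$. We prove that, on any Weierstrass
model, these points consist of at most $|S|$ Galois orbits and
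$O((|S| \log 2|S|)^6)$ further points. The implied constant is absolute: it
does not depend on the curve, the point, the field, or the primes in $S$.
When $\alpha$ has large height, the nonzero points form at most $|S|$ orbits,
and this bound is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ of degree $d$ and a finite set $S$ of places of $k$
which includes the archimedean ones. Let $E/k$ be an elliptic curve, and let
$\cE$ be the projective model given by a Weierstrass equation, not
necessarily minimal, whose coefficients are $S$-integers. A point
$\xi \in E(\kbar)$ is \emph{$S$-integral with respect to} $\alpha \in E(k)$
if the Zariski closures of $\xi$ and $\alpha$ in $\cE/\cO_{k,S}$ are disjoint.

Baker, Ih and Rumely \cite{BIR} showed that when $\alpha$ is nontorsion, the
torsion points with this property form a finite set. This set is stable
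under $\Gal(\kbar/k)$. We will bound the number of its orbits in terms of
the cardinality of $S$ alone:

\begin{theorem} \label{MainThm}
There is an absolute, effectively computable constant $C$ with the following
property. For all $k$, $S$, $\cE$ as above and every nontorsion
$\alpha \in E(k)$, the torsion points of $E(\kbar)$ which are $S$-integral
with respect to $\alpha$ consist of at most $|S|$ Galois orbits, together
with at most
\[
C \, (t \log 2t)^6
\]
further points. Here $t \le |S|$ is the number of places in $S$ which are
archimedean or at which $j(E)$ is not integral.
\end{theorem}

\noindent For $\alpha \in E(\kbar)$ one applies the theorem over $k(\alpha)$,
so that $|S|$ is replaced by at most $[k(\alpha):k] \cdot |S|$. We emphasize
that $S$ is not required to contain the places of bad reduction, and that
neither their number nor the Szpiro ratio of $E$ enters the bound.

For points of large canonical height the second term disappears, and the
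first is best possible:

\begin{theorem} \label{SharpThm}
$(A)$ There is an absolute constant $C$ such that if
\[
\hhat(\alpha) \ \ge \ C\,\big(1 + h(j(E)) + \log d\big) \ ,
\]
then the nonzero torsion points which are $S$-integral with respect to
$\alpha$ form at most $|S|$ Galois orbits.

$(B)$ Let $\varepsilon > 0$. On the curve $y^2 = x^3 - x$ there are examples
$(k,S,\alpha)$, with $[k:\QQ]$ bounded in terms of $\varepsilon$ and
$\hhat(\alpha)$ arbitrarily large, in which these points form more than
$(1-\varepsilon)|S|$ orbits.
\end{theorem}

The closest earlier result is due to Yap \cite{Yap}. He obtained uniformity
in $\alpha$, with exceptional orbits counted by the places in $S$, for the
multiplicative group and for a given elliptic curve with complex
multiplication. Theorem~\ref{MainThm} applies to all elliptic curves, with
one constant for all of them. Other related work is discussed at the end of
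\S\ref{SecUpper}.

\vskip .1 in
The proof in \cite{BIR} uses Serre's open image theorem and the theory of
complex multiplication, and the resulting constants depend on $E$. Our upper
bounds use no information about the global image of Galois. They rest on the
positive definiteness of local heights and on David's lower bound for linear
forms in elliptic logarithms.

The argument runs as follows. Let $Z$ be a Galois stable set of $n$ torsion
points, and let $m_v(Z)$ be the logarithmic proximity of $\alpha$ to the
point of $Z$ nearest to it at the place $v$. The Cauchy--Schwarz inequality
gives
\begin{equation} \label{Outline}
\sqrt{n} \ \hhat(\alpha) \ \ll \ 1 + h(j(E)) + \log n + \sum_v n_v m_v(Z) \ .
\end{equation}
Distinct torsion points repel each other, so once one orbit has been
discarded for each $v \in S$, the sum on the right is of logarithmic size.
This bounds $n$ in terms of the ratio $(1+h(j(E)))/\hhat(\alpha)$. In general
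that ratio is the subject of Lang's height conjecture. However, we show that
it is bounded by a polynomial in $t$ as soon as the number of $S$-integral
torsion points exceeds an absolute constant.

We do not claim that the exponent $6$ is optimal, and we do not know whether
the number of orbits is $O(|S|)$ for every $\alpha$. The theorems do not
bound the sizes of the $|S|$ exceptional orbits, and they do not address the
conjectures of Ih on abelian varieties and dynamical systems stated in
\cite{BIR}.

\vskip .1 in
Section~\ref{SecAttached} proves a finiteness theorem which involves neither
$S$ nor a model. Section~\ref{SecIntegral} deduces Theorems \ref{MainThm} and
\ref{SharpThm}(A) from it, and constructs the examples.

Our notation is as follows. For each place $v$ of $k$ we fix a $k$-embedding
$\kbar \hookrightarrow \kbar_v$, and let $|x|_v$ be the absolute value on
$\kbar_v$ extending the standard one on $\QQ$. Put $n_v = [k_v:\QQ_v]/d$; the
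$n_v$ over a given place of $\QQ$ sum to $1$. If $v$ is nonarchimedean, $p$
denotes its residue characteristic. We write $h$ for the absolute logarithmic
Weil height. The canonical height $\hhat$ and the local heights $\lambda_v$
are normalized as in (\cite{Sil2}, Chapter VI). Thus for every finite Galois
stable family $W$ of nonzero points of $E(\kbar)$, with repetitions allowed,
\begin{equation} \label{Global}
\sum_{P \in W} \hhat(P) \ = \ \sum_v n_v \sum_{P \in W} \lambda_v(P) \ .
\end{equation}
All constants, including those implied by $\ll$ and $O(\cdot)$, are absolute
and effective. The value of $C$ may change from one occurrence to the next.

\section{\bf Torsion points attached to a nontorsion point.}
\label{SecAttached}

\subsection{\bf The finiteness theorem}

To each place $v$ we associate a number $\ell_v \ge 0$, a homomorphism
$r_v : E(\kbar_v) \to \RR/\ZZ$, and a proximity function
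$i_v : E(\kbar_v) \to [0,\infty]$ with $i_v(0) = \infty$.

If $v$ is archimedean, identify $E(\kbar_v)$ with $\CC/\Lambda_v$, where
$\Lambda_v = \ZZ + \ZZ\tau_v$ and $\tau_v$ lies in the standard fundamental
domain. Nonzero elements of $\Lambda_v$ have modulus at least $1$. Let
$\|P\|_v$ be the least modulus of a representative $z$ of $P$, and put
\[
\ell_v = 2\pi \im \tau_v \ , \qquad
r_v(P) = \frac{\im z}{\im \tau_v} \bmod \ZZ \ , \qquad
i_v(P) = \log^+ (1/\|P\|_v) \ .
\]

If $v$ is nonarchimedean, put $\ell_v = \log^+|j(E)|_v$. When $\ell_v = 0$,
put $r_v = 0$. Otherwise fix a Tate isomorphism
$E(\kbar_v) \cong \kbar_v^{\times}/q^{\ZZ}$, and put
$r_v(P) = \log|u|_v/\log|q|_v \bmod \ZZ$, where $u$ represents $P$. By a
\emph{semistable equation} we mean an integral Weierstrass equation for $E$
over a finite extension of $k_v$ whose reduction is smooth or nodal. If
$x_0, y_0$ are its coordinates, put
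\[
i_v(P) \ = \ \tfrac12 \log^+|x_0(P)|_v \ .
\]
A semistable equation is minimal over every finite extension, so $i_v$ does
not depend on which one is chosen. We have $i_v(P) > 0$ exactly when $P$
belongs to the formal group, and then $i_v(P) = -\log|z(P)|_v$ with
$z = -x_0/y_0$.

For a set of places $V$, put $H(V) = \sum_{v \in V} n_v \ell_v$, and let $H$
be the sum over all places. Then $H$ is unchanged by finite extensions of
$k$, and
\[
H \ \ge \ \pi\sqrt{3} \ > \ 5 \ , \qquad H \ = \ h(j(E)) + O(1) \ .
\]
Let $B_2$ be the function on $\RR/\ZZ$ given by $x^2 - x + \frac16$ on
$[0,1]$. We collect the standard local facts that we need.

\begin{proposition} \label{Local}
For every place $v$ and every nonzero $P \in E(\kbar_v)$,
\begin{equation} \label{LocFormula}
\lambda_v(P) \ = \ \tfrac12 \ell_v B_2(r_v(P)) + i_v(P) + O(1) \ .
\end{equation}
If $v$ is nonarchimedean, the error term is zero, and the following hold.

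$(A)$ $r_v(P) \ne 0$ if and only if $P$ reduces to a node on a semistable
equation.

$(B)$ $i_v(P-Q) \ge \min(i_v(P), i_v(Q))$, and $i_v$ is invariant under
$\Gal(\kbar_v/k_v)$.

$(C)$ If $\eta \ne 0$ is a torsion point with $i_v(\eta) > 0$, then its order
is a power of $p$, and $i_v(\eta) \le (\log p)/(p-1)$.

$(D)$ If $P \in E(k_v)$ and $i_v(P) > 0$, then $i_v(P) \ge (\log p)/(96d)$.
\end{proposition}

\begin{proof}
For nonarchimedean $v$, formula (\ref{LocFormula}) and (A) are contained in
(\cite{Sil2}, \S V.4 and Theorems VI.4.1, VI.4.2). Parts (B) and (C) are
properties of formal groups (\cite{Sil1}, IV.3.2 and IV.6.1); Galois
invariance holds because a conjugate of a semistable equation is semistable.
For (D), a semistable equation exists over $k_v(E[3])$, or over $k_v(E[4])$
if $p = 3$, and this field has degree at most $96d$ over $\QQ_p$.

For archimedean $v$, by evenness we can represent $P$ by $z$ with
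$|\mathrm{Re}\, z| \le \frac12$ and $0 \le \im z \le \frac12 \im \tau_v$.
With $u = e^{2\pi i z}$ and $q = e^{2\pi i \tau_v}$, one has
(\cite{Sil2}, Theorem VI.3.4)
\[
\lambda_v(P) = \tfrac12 \ell_v B_2(r_v(P)) - \log|1-u|
   - \sum_{m \ge 1} \log|(1-q^m u)(1-q^m/u)| \ .
\]
The series is $O(1)$, and $|1-u|$ has bounded ratio with $\min(1,\|P\|_v)$.
\end{proof}

Let $\alpha \in E(k)$ be nontorsion. We will say that a torsion point $\xi$
is \emph{attached to $\alpha$} at a nonarchimedean place $v$ if
\[
i_v(\alpha - \sigma(\xi)) \ > \ \frac{\log p}{p-1}
\qquad \text{for some $\sigma \in \Gal(\kbar/k)$.}
\]
By (B) and (C), at most one torsion point of $E(\kbar_v)$ can be this close
to $\alpha$. Hence \emph{at most one Galois orbit is attached to $\alpha$ at
each place}. The next theorem says that nearly every orbit arises in this
way.

\begin{theorem} \label{AttachedThm}
Let $U$ be the set of torsion points which are not attached to $\alpha$ at
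any nonarchimedean place, and let $s_\infty$ be the number of archimedean
places of $k$. Then $U$ consists of at most $s_\infty$ Galois orbits,
together with at most
\[
C \left( \frac{H + \log d}{\hhat(\alpha)} \right)^{2}
\]
further points.
\end{theorem}

We will use two propositions whose proofs are deferred to
\S\ref{SecPositive}. The first is the precise form of (\ref{Outline}).

\begin{proposition} \label{CS}
Let $Z$ be a Galois stable set of $n \ge 1$ torsion points, and put
$m_v(Z) = \max_{\xi \in Z} i_v(\alpha - \xi)$. Then
\[
\sqrt{n} \ \hhat(\alpha) \ \le \ C\,(H + \log n) + \sum_v n_v m_v(Z) \ .
\]
\end{proposition}

For $P \in E(k)$, let $V_0(P)$ be the set of nonarchimedean places with
$r_v(P) = 0$.

\begin{proposition} \label{LowerBound}
Let $P \in E(k)$ and $T \ge 2$. Suppose that there is a place $w$ with
$H(V_0(P) \cup \{w\}) \ge H/T$. Then either $P$ is a torsion point of order
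$O(T \log T)$, or
\[
\hhat(P) \ \gg \ \frac{H}{T^3 (\log T)^2} \ .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{AttachedThm}]
Put $M = dH(1 + \hhat(\alpha))$. As $M > 5$, constant factors can be absorbed
into powers of $M$.

An archimedean place $w$ has $n_w \ell_w \ge 1/d$, so
Proposition~\ref{LowerBound} always applies with $T = dH$. Apply it to
$\alpha$ over $k$, and to a torsion point $\xi$ over $k(\xi)$. This gives
\begin{equation} \label{Crude}
\hhat(\alpha) \ \ge \ M^{-C} \ , \qquad
\mathrm{order}(\xi) \ \le \ ([k(\xi):k] \, M)^C \ .
\end{equation}

\subsubsection{\bf The Nonarchimedean Places:}

Let $Z \subset U$ be a Galois stable set of $n \ge 1$ points, and let $v$ be
nonarchimedean. By the definition of $U$, we have
$m_v(Z) \le (\log p)/(p-1)$.

Suppose that $i_v(\alpha - \xi) > 0$ for some $\xi \in Z$ of order prime to
$p$. For $\sigma \in \Gal(\kbar_v/k_v)$, Proposition~\ref{Local}(B) gives
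$i_v(\sigma(\xi) - \xi) > 0$, and then (C) gives $\sigma(\xi) = \xi$. Thus
$\alpha - \xi \in E(k_v)$, and by (D)
\[
\frac{\log p}{96 d} \ \le \ i_v(\alpha - \xi) \ \le \ \frac{\log p}{p-1} \ .
\]
It follows that $m_v(Z) = 0$ unless $p \le 96d+1$ or $p$ divides the order of
a point of $Z$. In either case $p \le (nM)^C$, by (\ref{Crude}). Mertens'
estimate now yields
\[
\sum_{v \nmid \infty} n_v m_v(Z) \ \le \
\sum_{p \le (nM)^C} \frac{\log p}{p-1} \ \ll \ \log(nM) \ .
\]
Inserting this in Proposition~\ref{CS}, we obtain
\begin{equation} \label{ArchOnly}
\sqrt{n} \ \hhat(\alpha) \ \ll \ H + \log(nM) + \max_{v | \infty} m_v(Z) \ .
\end{equation}

\subsubsection{\bf The Archimedean Places:}

We use linear forms in logarithms only to get a rough bound for the orders of
the points of $U$. Only the logarithm of that bound will survive, so any
polynomial dependence on $M$ is acceptable. The result we quote is the case
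of three logarithms in (\cite{David}, Th\'eor\`eme 2.1), with the free
parameter there taken to be $e$.

\begin{proposition} \label{DavidThm} {\rm (David)}
Let $y^2 = 4x^3 - g_2 x - g_3$ be an elliptic curve over a number field
$F \subset \CC$ of degree $D$, with invariant $j$ and period lattice
$\omega(\ZZ + \ZZ\tau)$, where $\tau$ lies in the standard fundamental
domain. Put $h_0 = \max(1, h(1:g_2:g_3), h(j))$. Let $u_1, u_2, u_3$ be
nonzero elliptic logarithms of $F$-rational points $P_1, P_2, P_3$, and let
$b_1, b_2, b_3$ be integers with
$\mathcal{L} = b_1u_1 + b_2u_2 + b_3u_3 \ne 0$. Suppose that for $m = 1,2,3$
\[
A \ge \max\Big(h_0, \ 3\hhat(P_m), \
   \frac{3\pi|u_m|^2}{D|\omega|^2 \im\tau}\Big) \ , \qquad
B \ge \max(eA, \ \log^+|b_m|) \ .
\]
Then
\[
-\log|\mathcal{L}| \ \le \
C D^8 A^3 \,(B + \log eD)\,(\log B + h_0 + \log eD)^4 \ .
\]
\end{proposition}

Let $v$ be archimedean, and let $\xi$ be a torsion point of order $N$. We
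claim that
\begin{equation} \label{Baker}
i_v(\alpha - \xi) \ \le \ M^C (\log 2N)^2 \ .
\end{equation}
Write $j = j(E)$ and take $g_2 = g_3 = 27j/(j-1728)$; if $j = 0$ or $1728$,
take $(g_2,g_3) = (0,1)$ or $(1,0)$ instead. Then $h_0 \ll H$, and $E$ becomes
isomorphic to $y^2 = 4x^3 - g_2x - g_3$ over a field
$F \subset \kbar_v = \CC$ of degree $D \le 6d$. Under this isomorphism the
uniformization by $\CC/\Lambda_v$ is rescaled by some
$\omega \in \CC^{\times}$. With $q = e^{2\pi i\tau_v}$,
\[
(g_2^3 - 27g_3^2)\,\omega^{12} \ = \
(2\pi)^{12} q \prod_{m \ge 1}(1-q^m)^{24} \ = \ O(1) \ ,
\]
so Liouville's inequality for $g_2^3 - 27g_3^2$ gives
$\log|\omega| \le CdH$.

Represent $\alpha$ by $z \in [0,1) + [0,1)\tau_v$. We can assume that
$\|\alpha - \xi\|_v < 1$. Then
\[
N \, \|\alpha - \xi\|_v \ = \ |Nz + b_2 + b_3\tau_v|
\]
for integers $b_2, b_3 = O(N)$, and this is nonzero because $\alpha$ is
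nontorsion. Take $(u_1,u_2,u_3) = (\omega z, \omega, \omega\tau_v)$ and
$b_1 = N$. Since
$|u_m/\omega|^2/\im\tau_v \ll \ell_v \le dH$, Proposition~\ref{DavidThm}
applies with $A \le M^C$ and $B \le M^C \log 2N$. This proves (\ref{Baker}).

Now take $Z$ in (\ref{ArchOnly}) to be a single orbit in $U$. By
(\ref{Crude}) and (\ref{Baker}) we get $\sqrt{n} \le M^C (\log 2n)^2$, so
$n \le M^C$. Using (\ref{Crude}) again, every point of $U$ has order at most
$M^C$. In particular $U$ is finite, with $|U| \le M^C$.

We can assume that $U$ is nonempty. For each archimedean $v$ choose
$\xi_v \in U$ for which $\|\alpha - \xi_v\|_v$ is least. Let $Z$ be what
remains of $U$ after the orbits of the $\xi_v$ are removed, and suppose
$n = |Z| \ge 1$. If $\xi \in Z$, then $\xi - \xi_v$ is a nonzero torsion
point of order at most $M^C$, so
\[
M^{-C} \ \le \ \|\xi - \xi_v\|_v \ \le \ 2\,\|\alpha - \xi\|_v \ .
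\]
Hence $m_v(Z) \ll \log M$ at each archimedean place, and (\ref{ArchOnly})
becomes
\[
\sqrt{n} \ \hhat(\alpha) \ \ll \ H + \log M \ \ll \
H + \log d + \log(1 + \hhat(\alpha)) \ .
\]
As $n \ge 1$, this forces $\hhat(\alpha) \ll H + \log d$. The last term can
therefore be dropped, which leaves the required bound for $n$.
\end{proof}

\subsection{\bf Positivity of local heights.} \label{SecPositive}

It remains to establish Propositions \ref{CS} and \ref{LowerBound}. Both come
from truncating the singularity of $\lambda_v$ without losing positivity.
This device goes back to Elkies (see \cite{Lang}, Theorem VI.5.1), and was
developed by Hindry and Silverman \cite{HS88, HS99}, Baker and Petsche
\cite{BP}, and Favre and Rivera-Letelier \cite{FRL}.

An even real function $K$ on an abelian group is \emph{positive definite} if
$\sum_{a,b} c_a c_b K(P_a - P_b) \ge 0$ for all finite families of points
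$P_a$ and real numbers $c_a$. Put $\delta_v = 1$ if $v$ is archimedean, and
$\delta_v = 0$ otherwise.

\begin{lemma} \label{Kernel}
For each place $v$ and each $\rho \ge \delta_v$, there is a positive definite
function $K = K_{v,\rho}$ on $E(\kbar_v)$ such that

$(A)$ $K(P) \ge \lambda_v(P)$ whenever $i_v(P) \le \rho$;

$(B)$ $K(P) \le \lambda_v(P) + \delta_v e^{-2\rho}$ for all $P \ne 0$;

$(C)$ $K(0) \le \rho + C\ell_v$.
\end{lemma}

\begin{proof}
If $v$ is nonarchimedean, put
\[
K(P) \ = \ \tfrac12 \ell_v B_2(r_v(P)) + \min(i_v(P), \rho) \ .
\]
The first term is positive definite because
$B_2(x) = \sum_{m \ne 0} e^{2\pi i m x}/(2\pi^2m^2)$. The second is the
integral over $0 < c \le \rho$ of the characteristic functions of the
subgroups $\{i_v \ge c\}$, so it is positive definite too. The three
inequalities follow from (\ref{LocFormula}).

Let $v$ be archimedean, and put $b = \im\tau_v \ge \sqrt{3}/2$ and
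$\varepsilon = e^{-\rho} < \frac12$. The function $\lambda_v$ has mean zero
on $\CC/\Lambda_v$, and its Laplacian is $2\pi/b$ minus $2\pi$ times the
Dirac mass at $0$. Hence its Fourier coefficients are nonnegative. Let $\mu$
be the uniform probability measure on the circle $|w| = \varepsilon/2$, and
put $\nu = \mu * \mu$ and $K = \lambda_v * \nu$. Then $K$ is continuous,
because the logarithmic potential of $\mu$ is. The Fourier coefficients of
$\mu$ are real, so those of $K$ are nonnegative, and $K$ is positive
definite.

The measure $\nu$ is rotation invariant, is supported in
$|w| \le \varepsilon$, and satisfies $\int |w|^2 d\nu = \varepsilon^2/2$. For
fixed $z$, the function $w \mapsto \lambda_v(z+w) - \pi|w|^2/(2b)$ is
superharmonic on $\CC$, and harmonic where $z + w \notin \Lambda_v$.
Therefore
\[
K(z) \ \le \ \lambda_v(z) + \frac{\pi\varepsilon^2}{4b} \ ,
\]
with equality if $\|z\|_v > \varepsilon$, and by continuity if
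$\|z\|_v = \varepsilon$. Since $\pi/(4b) < 1$, this proves (A) and (B).
Finally $\int \log(1/|w|)\, d\nu = \log(2/\varepsilon)$, so
(\ref{LocFormula}) gives $K(0) \le \ell_v/12 + \rho + O(1)$. This implies
(C), as $\ell_v > 5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CS}]
Put $\rho_v = m_v(Z) + \delta_v(1 + \frac12\log n)$, and define
\[
K \ = \ \sum_v n_v K_{v,\rho_v}
\]
on $E(\kbar)$. For all but finitely many $v$ we have $\ell_v = \rho_v = 0$,
and then $K_{v,\rho_v} = 0$. Thus $K$ is a positive definite function. By
Lemma~\ref{Kernel}(C),
\[
R \ := \ K(0) \ \le \ C(H + \log n) + \sum_v n_v m_v(Z) \ .
\]
Each $\alpha - \xi$ with $\xi \in Z$ has height $\hhat(\alpha)$, and
differences of points of $Z$ have height $0$. So (\ref{Global}), with parts
(A) and (B) of the lemma, gives
\[
\sum_{\xi \in Z} K(\alpha - \xi) \ \ge \ n\,\hhat(\alpha) \ , \qquad
\sum_{\xi, \xi' \in Z} K(\xi - \xi') \ \le \ nR + n \ .
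\]
Apply the Cauchy--Schwarz inequality for the semidefinite form
$\langle (P), (Q) \rangle = K(P-Q)$ to the divisors $(\alpha)$ and
$\sum_{\xi \in Z} (\xi)$. The result is
$(n\,\hhat(\alpha))^2 \le R \cdot n(R+1)$, and so
$\sqrt{n}\,\hhat(\alpha) \le R+1$.
\end{proof}

The next lemma will be used twice, once for multiples of a rational point and
once for torsion points.

\begin{lemma} \label{Cluster}
There is an absolute constant $c_1$ with the following property. Let
$X \subset E(\kbar)$ be a Galois stable set of $L \ge 2$ points. Let $V$ be a
set of places such that $\lambda_v(P-Q) \ge \ell_v/72$ for all $v \in V$ and
all distinct $P, Q \in X$. Then
\[
\max_{P,Q \in X} \hhat(P-Q) \ \ge \
\frac{H(V)}{72} - c_1 H \, \frac{\log L}{L} \ .
\]
\end{lemma}

\begin{proof}
At any place $v$, take $\rho = \delta_v(1 + \frac12 \log L)$ in
Lemma~\ref{Kernel}. Since $\sum_{P,Q \in X} K(P-Q) \ge 0$, and
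$\ell_v > 5$ when $v$ is archimedean,
\[
\sum_{P \ne Q} \lambda_v(P-Q) \ \ge \ -L\,K(0) - \delta_v L
\ \ge \ -C\,\ell_v\, L \log L \ .
\]
Use this for $v \notin V$ and the hypothesis for $v \in V$. By (\ref{Global}),
\[
\sum_{P \ne Q} \hhat(P-Q) \ \ge \ L(L-1)\frac{H(V)}{72} - CHL\log L \ ,
\]
and it remains to divide by $L(L-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LowerBound}]
We first partition $E(\kbar_w)$ into at most $c_2$ classes, with $c_2$ an
absolute integer, so that $\lambda_w(Q-Q') \ge \ell_w/72$ for distinct
$Q, Q'$ in the same class. Note that $B_2(x) > 1/18$ for $|x| \le 1/8$.

If $w$ is nonarchimedean, cut $\RR/\ZZ$ into eight equal arcs and take their
preimages under $r_w$. If $w$ is archimedean, cut the parallelogram spanned
by $1$ and $\tau_w$ into $a^2$ equal parallelograms similar to it, where
$a \ge 8$. For distinct $Q, Q'$ in one piece, (\ref{LocFormula}) gives
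\[
\lambda_w(Q-Q') \ \ge \
\frac{\ell_w}{36} + \log^+\frac{a}{1+|\tau_w|} - c_0
\]
with $c_0$ absolute. This suffices if $\ell_w \ge 72c_0$. Otherwise
$|\tau_w|$ is bounded, and a large absolute value of $a$ makes the middle
term at least $c_0$.

Put $L = \lceil c_3 T\log T \rceil$, where the absolute constant $c_3$ is so
large that $L \ge 2$ and $c_1(\log L)/L \le 1/(144T)$ for all $T \ge 2$.
Suppose $P$ is not a torsion point of order less than $c_2L$. Then the points
$[m]P$ with $0 \le m < c_2L$ are distinct, and some class contains a set $X$
of $L$ of them. For $v \in V_0(P)$, each nonzero multiple of $P$ has
$\lambda_v \ge \ell_v/12$. Lemma~\ref{Cluster}, with
$V = V_0(P) \cup \{w\}$, therefore gives
\[
(c_2L)^2\, \hhat(P) \ \ge \ \frac{H}{72T} - \frac{H}{144T}
\ = \ \frac{H}{144T} \ . \qedhere
\]
\end{proof}

\section{\bf Integral torsion points on Weierstrass models.}
\label{SecIntegral}

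\subsection{\bf The uniform bound} \label{SecUpper}

We return to the model $\cE$. Let $I$ be the set of torsion points which are
$S$-integral with respect to the nontorsion point $\alpha \in E(k)$. It is
Galois stable, and for $v \notin S$ no point of $I$ has the same reduction as
$\alpha$ on $\cE$. Two remarks explain the form of the theorems.

\vskip .1 in
A) \ Finiteness does not depend on the model, but a uniform bound requires
some restriction on it. By blowing up, one can separate the closure of
$\alpha$ from the closures of any finite number of torsion points.

\vskip .1 in
B) \ The origin is special. Rescaling the equation clears the denominators of
$\alpha$, so any $\alpha$ is integral with respect to $0$ on a suitable
Weierstrass model. Part (B) of the following lemma shows that no rescaling
can separate $\alpha$ from a nonzero point attached to it.

\begin{lemma} \label{Meet}
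Let $v \notin S$, and let $\xi \in E(\kbar_v)$ be a nonzero torsion point.
Then $\alpha$ and $\xi$ have the same reduction on $\cE$ in each of the
following cases:

$(A)$ $r_v(\alpha) \ne 0$ and $r_v(\xi) \ne 0$;

$(B)$ $i_v(\alpha - \xi) > (\log p)/(p-1)$.
\end{lemma}

\begin{proof}
Let $x, y$ be the coordinates on $\cE$, and $x_0, y_0$ those on a semistable
equation. The latter is minimal, so by (\cite{Sil1}, Proposition VII.1.3)
\begin{equation} \label{Change}
x = u^2x_0 + a \ , \qquad y = u^3y_0 + b\,u^2x_0 + c \ ,
\end{equation}
where $u, a, b, c \in \kbar_v$ are integral. Hence two points which reduce to
the same affine point of the semistable equation also have the same reduction
on $\cE$. In case (A) both points reduce to the node, so we are done.

In case (B), the point $\alpha - \xi$ lies in the formal group, so
$r_v(\alpha) = r_v(\xi)$. By (A) we can assume that both are $0$. Reduction
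is a homomorphism on the points with nonsingular reduction, so $\alpha$ and
$\xi$ have the same reduction on the semistable equation. It remains to treat
the case where that reduction is the origin.

Put $z = -x_0/y_0$. The formal group law and Proposition~\ref{Local}(C) give
\[
|z(\alpha) - z(\xi)|_v \ \le \ |z(\alpha - \xi)|_v \ < \ p^{-1/(p-1)}
\ \le \ |z(\xi)|_v \ .
\]
Now $z^2x_0$ and $-z^3y_0$ are integral power series in $z$ with constant
term $1$. So $x_0(\alpha)/x_0(\xi)$ and $y_0(\alpha)/y_0(\xi)$ are units
which reduce to $1$. If $|z(\xi)|_v < |u|_v$, then $|x|_v > 1$ at both
points, and both reduce to the origin of $\cE$. Otherwise $u^2x_0$ and
$u^3y_0$ take integral and congruent values at the two points, and by
(\ref{Change}) so do $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{SharpThm}(A)]
By Lemma~\ref{Meet}(B), a nonzero point of $I$ is not attached to $\alpha$ at
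any place outside $S$. It therefore belongs either to the set $U$ of
Theorem~\ref{AttachedThm}, or to the orbit attached at one of the
$|S| - s_\infty$ nonarchimedean places of $S$. Consequently
$I \setminus \{0\}$ consists of at most $|S|$ orbits, together with at most
\begin{equation} \label{Residual}
C \left( \frac{H + \log d}{\hhat(\alpha)} \right)^{2}
\end{equation}
further points. If $\hhat(\alpha)$ exceeds a large enough multiple of
$1 + h(j(E)) + \log d$, then (\ref{Residual}) is less than $1$. This proves
Theorem~\ref{SharpThm}(A).

For Theorem~\ref{MainThm} we need a lower bound for $\hhat(\alpha)$. Put
\[
V \ = \ \{ v \notin S : r_v(\alpha) \ne 0 \} \ .
\]
By Lemma~\ref{Meet}(A), for $v \in V$ every $\xi \in I$ has $r_v(\xi) = 0$.
Hence $\lambda_v(\xi - \xi') \ge \ell_v/12$ for distinct $\xi, \xi' \in I$.
We have just seen that $L = |I|$ is finite, and we can assume that it exceeds
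any given absolute constant, since otherwise there is nothing to prove. All
differences of points of $I$ have height $0$, so Lemma~\ref{Cluster} with
$X = I$ gives
\[
H(V) \ \le \ 72\,c_1 H\, \frac{\log L}{L} \ \le \ \frac{H}{2} \ .
\]

A place which lies neither in $V$ nor in $V_0(\alpha)$ is archimedean, or
belongs to $S$ and has $|j(E)|_v > 1$. There are at least one and at most $t$
such places, and together with $V_0(\alpha)$ they contribute at least $H/2$
to $H$. So one of them, say $w$, satisfies
$H(V_0(\alpha) \cup \{w\}) \ge H/(2t)$. Proposition~\ref{LowerBound} with
$T = 2t$ now shows that
\[
\hhat(\alpha) \ \gg \ \frac{H}{t^3(\log 2t)^2} \ .
\]
Finally $d \le 2s_\infty \le 2t$, so $H + \log d \ll H \log 2t$. Thus
(\ref{Residual}) is $O((t\log 2t)^6)$, and the same bound holds after the
origin is added.
\end{proof}

\vskip .1 in
We now compare the proof with earlier work.

The idea of giving up one Galois orbit at each finite place appears in Yap's
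paper \cite{Yap}. Petsche \cite{Pet09} used quantitative equidistribution to
bound the number of $S$-integral torsion points over function fields, where
there are no archimedean places and torsion is discrete. De Jong, Looper and
Shokrieh \cite{dJLS} have proved a function field analogue of Ih's conjecture
for abelian varieties. Grant and Ih \cite{GI} extended the finiteness theorem
of \cite{BIR} from torsion points to division groups.

Theorem~\ref{AttachedThm} can be viewed as a primitive divisor theorem for
individual Galois orbits. For elliptic divisibility sequences, which treat
all points of a given order together, uniform counts were studied by Ingram
and Silverman \cite{IS}. Combining David's theorem with a gap principle, so
as to leave a single exception, is an idea used by Ingram \cite{Ing} for
integral multiples of a point over $\QQ$.

Proposition~\ref{LowerBound} is a variant of the height bounds of Silverman
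\cite{Sil81}, Hindry and Silverman \cite{HS88, HS99} and Petsche
\cite{Pet06}, and its proof follows theirs. Estimates like (\ref{Crude}) are
due to Masser \cite{Mas}. What removes the bad places outside $S$ from our
bound is the second use of Lemma~\ref{Cluster}, on the set $I$ itself.

Lang's height conjecture asserts that $\hhat(\alpha) \ge c(k)H$. Granting it,
(\ref{Residual}) bounds the number of orbits by $|S|$ plus a constant
depending only on $k$. By \cite{HS88} the conjecture follows from Szpiro's,
and hence from the truncated Vojta inequality recently announced in
\cite{OAI}. Nothing in this paper depends on that announcement.

\subsection{\bf Sharpness of the bound.}

The examples come from Kai's number field version of the theorem of Green,
Tao and Ziegler. We need only the following consequence of the asymptotic
formula in \cite{Kai}.

\begin{proposition} \label{KaiThm} {\rm (Kai)}
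Let $F$ be a number field, and let
$\psi_1, \ldots, \psi_m \in \cO_F[X,Y]$ be pairwise nonproportional linear
forms. Suppose that for each prime of $\cO_F$ there is a point of $\cO_F^2$
at which no $\psi_e$ is divisible by that prime. Then the points of
$\cO_F^2$ at which every $\psi_e$ generates a nonzero prime ideal are Zariski
dense in the affine plane.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{SharpThm}(B)]
Let $\cE$ be given by $y^2 = x^3 - x$, so that $E$ has complex multiplication
by $\ZZ[i]$. Let $N$ be the product of the odd primes up to a large number
$Q$, and put $F = \QQ(i, E[N])$. Since $E[N]$ is free of rank one over
$\ZZ[i]/(N)$,
\[
[F:\QQ(i)] \ \le \ \Phi \ := \ \#(\ZZ[i]/(N))^{\times}
\ \le \ N^2 \prod_{\substack{p \le Q \\ p \equiv 1 \bmod 4}}
\Big(1 - \frac1p\Big)^2 \ .
\]
Thus $\Phi = o(N^2)$ as $Q \to \infty$.

Let $Z$ be the set of points of $E[N]$ whose order is divisible by at least
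two primes. Its complement in $E[N]$ has at most $Q^3 = o(N^2)$ elements. By
Cassels' theorem (\cite{Sil1}, Theorem VII.3.4), the points of $Z$ have
coordinates in $\cO_F$. Let $a_1, \ldots, a_m$ be their distinct
$x$-coordinates. As $N$ is odd, $|Z| = 2m = (1+o(1))N^2$. Fix $Q$ so large
that $\Phi < \varepsilon m$.

The forms $X - a_eY$ all take the value $1$ at $(1,0)$, so
Proposition~\ref{KaiThm} applies to them. It provides pairs
$(X,Y) \in \cO_F^2$ with $Y \ne 0$ for which every $X - a_eY$ generates a
prime ideal, and these pairs have infinitely many ratios $X/Y$. For such a
pair choose $\alpha$ with $x(\alpha) = X/Y$, and put $k = F(\alpha)$. By
Northcott's theorem, $\hhat(\alpha)$ can be made arbitrarily large. We have
$[k:F] \le 2$, so $k$ is totally complex of degree at most $4\Phi$.

Let $S$ consist of the archimedean places of $k$ and the places dividing some
$X - a_eY$. Then
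\[
|S| \ \le \ 2\Phi + 2m \ < \ (1+\varepsilon)\,|Z| \ .
\]
If $\alpha$ and a point $\xi \in Z$ with $x(\xi) = a_e$ have the same
reduction at a nonarchimedean place $v$, then $|X/Y - a_e|_v < 1$. Hence
$|X - a_eY|_v < 1$, and $v \in S$. So every point of $Z$ is $S$-integral with
respect to $\alpha$. These points are nonzero and rational over $k$, so they
form $|Z| > (1-\varepsilon)|S|$ distinct orbits.
\end{proof}

\end{document}
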